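\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\hess}{\mathcal H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Polynomial Hessians with small rank:\\ the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a polynomial over a field of characteristic zero, with Hessian rank $r\ge1$. We prove that the closure of the image of $\nabla h$ is a cylinder if $r\le4$, and also if $r=5$ and this closure is a cone. Both bounds are sharp.

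As a consequence, the main theorem of de Bondt's \emph{Polynomial Hessians with small rank} extends from transcendence degree $2$ to $4$, and from $3$ to $5$ in the presence of an apex, but no further. We also classify all polynomials with Hessian rank at most $4$, homogeneous or not. In particular, we obtain all polynomials in five variables whose Hessian determinant is zero.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic zero, $x=(x_1,\dots,x_n)$ and $h\in K[x]$. We denote the gradient map of $h$ by $\nabla h$ and its Hessian matrix by $\hess h$. Let $Z(h)$ and $\hat Z(h)$ be the Zariski closures of the images of $\nabla h$ and $t\nabla h$, where $t$ is an extra variable. Put
$$
r(h)=\dim Z(h)=\rk\hess h,\qquad \hat r(h)=\dim\hat Z(h).
$$
An \emph{apex} of a variety $Y\subseteq\A^n$ is a point $a$ with $(1-t)Y+ta\subseteq Y$ for all $t$. We call $Y$ a \emph{cone} if $0$ is an apex. An \emph{apex at infinity} is a vector $p\ne0$ with $Y+tp\subseteq Y$ for all $t$. We write $s(h)$ for the number of independent apices at infinity of $Z(h)$, and we omit $h$ when it is clear.

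Gordan and Noether \cite{GN} classified the forms with $\det\hess h=0$ for $n\le5$. De Bondt and van den Essen \cite{BE} treated arbitrary polynomials for $n\le3$, and some for $n=4$. In \cite{dB}, de Bondt replaced the bounds on $n$ by bounds on $r$. He classified $h$ in each of the following cases:
\begin{itemize}
\item $r\le2$;
\item $r\le3$ and $Z(h)$ has an apex;
\item $r\le4$ and $h$ is homogeneous.
\end{itemize}
He reached one rank more in the first two cases under the assumption $s\ge1$. Examples of forms outside the classical families can be found in \cite{GRS}.

\subsection{Apices at infinity}

The classifications above depend on the existence of apices at infinity \cite[Lem.~6.1]{dB}. The first open cases were $r=3$ in general and $r=4$ with an apex. These are Problems 1 and 2 of \cite{dBq}, as corrected in \cite[\S1.1]{dB}. We solve both problems affirmatively, go one rank further, and show that the process stops there.

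\begin{theorem}\label{apex}
Let $h\in K[x]$.
\begin{enumerate}[\upshape(i)]
\item If $1\le r\le4$, then $s\ge1$.
\item If $1\le r\le5$ and $Z(h)$ has an apex, then $s\ge1$.
\item If $2\le r\le6$ and $h$ is homogeneous, then $s\ne1$.
\end{enumerate}
None of the three upper bounds can be raised.
\end{theorem}

For instance, (i) fails in rank $5$ for
\begin{equation}\label{ex}
h=x_5(x_1+2ax_2+a^2x_3)+ax_6,\qquad a=x_4+x_1x_3-x_2^2 .
\end{equation}
One question is left open: we do not know whether a form of rank $6$ can have $s=0$.

In section \ref{red}, we reduce the theorem to corank one, and prove \cite[Conj.~1.1]{dB} in characteristic zero on the way. Sections \ref{fol} and \ref{six} contain the proof in corank one. It starts from the vector field of Gordan and Noether, and enlarges the lines of this field to bigger affine subspaces. Nilpotent operators attached to a family of affine subspaces were used in a similar spirit by Wu and Zheng \cite{WZ} and Piontkowski \cite{Pi}, for smooth developable varieties. We do not use their results.

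\subsection{Extension of scalars}

The main theorem of \cite{dB}, its Theorem 7.2, concerns a polynomial $h$ over a $K$-domain $R$. It assumes that the relations over $K$ between the components of $\nabla h$ define a variety $Y$ without an apex at infinity. It gives normal forms for $h$ if $\dim Y\le2$, or if $\dim Y=3$ and $Y$ has an apex.

Our main theorem, theorem \ref{main}, replaces these bounds by $4$ and $5$, which are optimal. The normal forms hold over the fraction field of any $R$, and over $R$ itself if $R$ is a principal ideal domain. In the range of \cite{dB} they also hold over polynomial rings, but example \ref{nonfree} shows that this fails for $\dim Y=4$.

The passage from apices to normal forms follows the method of extension of scalars in \cite{BE,dB}. It also gives theorem \ref{class}, a necessary and sufficient description of the polynomials with $r\le4$ and of those with $\hat r\le5$.

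\section{Apices and reduction of dimension}\label{red}

Let $Y$ be a geometrically irreducible variety over $K$. A vector $p\neq0$ is an apex at infinity if and only if $\sum p_i\partial_if$ vanishes on $Y$ for every $f$ in the ideal of $Y$. So the apices at infinity, together with $0$, form the annihilator of the conormal spaces of $Y$. This linear space is defined over $K$, and its dimension does not change under field extensions.

\begin{proposition}\label{proj}
Let $K$ be algebraically closed, and let $Y\subseteq\A^n$ be irreducible, of codimension at least $2$, and without an apex at infinity. For general $p\in K^n$, let $\pi$ be the projection along $p$. Then $\overline{\pi(Y)}$ has the same dimension as $Y$ and has no apex at infinity.
\end{proposition}

\begin{proof}
Let $C$ be the projectivized conormal bundle of the smooth locus of $Y$. The closure $Y'$ of its image in $\PP^{n-1}$ spans $\PP^{n-1}$. It properly contains a linear space of positive dimension, so $\dim Y'\ge2$.

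By Bertini's theorem \cite[Th.~6.3]{Jo}, the preimage $C_p\subset C$ of the general hyperplane $p^\perp$ is irreducible. Its image is dense in $Y'\cap p^\perp$, which spans $p^\perp$. The fibres of $C$ over $Y$ have positive dimension, so $C_p$ dominates $Y$.

At a general point of $Y$, the vector $p$ is not tangent to $Y$, and the fibre of $C_p$ is the conormal space of $\overline{\pi(Y)}$. Hence these conormal spaces span $p^\perp$.
\end{proof}

If $Y$ is the closure of the image of a polynomial map $H$, then it follows that the only apices at infinity for $H+x_{n+1}p$ are the multiples of $p$. This is \cite[Conj.~1.1]{dB}, since a general $p$ can be chosen over any given infinite field of definition.

\begin{theorem}\label{core}
Let $h\in\C[x]$ with $2\le n\le6$. If $Z(h)$ is a hypersurface and a cone, then it has an apex at infinity.
\end{theorem}

We prove this in the next two sections. First we derive its consequences.

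\begin{proof}[Proof of {\upshape(i)} and {\upshape(ii)} of theorem \ref{apex}]
By Lefschetz's principle, we may take $K=\C$.

For (ii), subtract a linear form to make $Z(h)$ a cone, and suppose that $s=0$. Then $n>r$. If $n\ge r+2$, take a general point $x_0$ and a general covector $p$. Then $p$ does not vanish on $\ker\hess h(x_0)$, so $\nabla h$ maps the hyperplane $x_0+p^\perp$ dominantly to $Z(h)$. The restriction $h'$ of $h$ to this hyperplane has $Z(h')=\overline{\pi(Z(h))}$. By proposition \ref{proj}, it is again a counterexample. So we may assume that $n=r+1$, which contradicts theorem \ref{core}.

For (i), we use the polynomial $(h+x_{n+1})^2$, as in \cite[\S1.1]{dB}. The closure of its gradient image is the cone over $Z(h)\times\{1\}$, of dimension $r+1\le5$. By (ii), this cone has an apex at infinity $(p,p')$. If $p'=0$, then $p$ is an apex at infinity of $Z(h)$. Otherwise $p/p'$ is an apex of $Z(h)$, and (ii) applies to $h$.
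\end{proof}

\begin{corollary}\label{hat}
If $1\le\hat r(h)\le5$, then $\hat Z(h)$ has an apex at infinity.
\end{corollary}

\begin{proof}
If $r=\hat r$, then $Z=\hat Z$ and (ii) applies. Otherwise $r\le4$. Then either $r=0$ and $\hat Z$ is a line, or (i) gives an apex at infinity of $Z$, which is also one of $\hat Z$.
\end{proof}

\begin{proof}[Proof of {\upshape(iii)} of theorem \ref{apex}]
If $s=1$, then $Z(h)=\A^1\times Y$ in suitable coordinates, and $Y$ has no apex at infinity. By homogeneity, $Y=\hat Z(h(1,x_2,\dots,x_n))$. As $1\le\dim Y\le5$, this contradicts corollary \ref{hat}.
\end{proof}

The sharpness of the bounds is shown in example \ref{sharp}.

\section{Linear foliations}\label{fol}

In this section and the next, $h$ is a supposed counterexample to theorem \ref{core}, on $V=\C^n$. We work near a general point $x\in V$. We write $y=dh\in V^*$, and $\partial_u$ for the derivative in the direction $u$. The Hessian $S$ is viewed both as a bilinear form and as a map $V\to V^*$.

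\subsection{The kernel of the Hessian}

Let $G$ be the irreducible form which defines $Z(h)$, and put $w=(\nabla G)(y)$, as in \cite{GN}. Differentiating $G(y)=0$ gives $\ker S=\C w$, and Euler's formula gives $y(w)=0$. From $\partial_wy=0$ we get $\partial_ww=0$. So the integral curves of $w$ are lines, on which $y$ and $w$ are constant. Thus $x\mapsto x+tw(x)$ is a polynomial automorphism for every $t$. Its Jacobian determinant is $1$, so the Jacobian matrix of $w$ is nilpotent.

Let $W$ be the closure of $\C\cdot w(V)$. Since $Z(h)$ has no apex at infinity, \emph{$W$ spans $V$}. Put $k=\dim\PP W\ge1$, and let $[w]:V\dashrightarrow\PP W$ be the induced map. Let $T$ be the tangent space of $W$ at $w$, and $\bar T=T/\C w$. We use the same letter for a vector and its classes. Define
$$
N:V\to\bar T,\quad Nu=\partial_uw,\qquad D=\ker N,\qquad E=D\cap T .
$$
The map $N$ is onto. Its kernel $D$ is the tangent space of the fibre of $[w]$, and has codimension $k$. As an endomorphism of $V/\C w$, the map $N$ is nilpotent and nonzero. Hence $\dim E\ge2$.

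Let $\II:\bar T\times\bar T\to V/T$ be the second fundamental form of $W$, and put $\II_\zeta=\zeta\circ\II$ for $\zeta\in T^\perp$. For local sections $e$ of $T$ and $\zeta$ of $T^\perp$,
\begin{equation}\label{II}
\partial_ue\equiv\II(Nu,e)\pmod T,\qquad(\partial_u\zeta)(e)=-\II_\zeta(Nu,e).
\end{equation}
Rescaling $w$ by a function multiplies $N$ by a scalar and $\II$ by its inverse. So $\II$ is constant up to scale on the fibres of $[w]$.

Differentiating $y(w)=0$ shows that $y\in T^\perp$. Hence
\begin{equation}\label{S}
S(u,e)=-\II_y(Nu,e)\qquad(u\in V,\ e\in T).
\end{equation}
It follows that $\II_y$ is nondegenerate, and that $N|_{\bar T}$ is self-adjoint for $\II_y$. It also follows, by comparing dimensions, that
$$
S(D)=T^\perp,\qquad S(E)=(D+T)^\perp .
$$

\begin{lemma}\label{leaf}
Let $v\in E$ and $\eta=Sv$, and define $P$ on $\bar T$ by $\II_\eta=\II_y(P\,\cdot,\cdot)$. Put $\tau(\sigma)=\sigma(1+\sigma P)^{-1}v$, lifted to $T$ by a linear section. Then
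\begin{equation}\label{tau}
dh\big(x+\tau(\sigma)\big)=y+\sigma\eta
\end{equation}
wherever $\tau(\sigma)$ is defined. For small $\sigma$, the curve $x+\tau(\sigma)$ is tangent to $E$.

Furthermore, $y|_D\ne0$, and $n-k\ge\dim E+1$. In particular, $k\le n-3\le3$.
\end{lemma}

\begin{proof}
On a fibre $X$ of $[w]$, the space $T$ is constant, and $E$ is the tangent space of the fibres of $X\to V/T$. So $E$ is integrable. Along a leaf $\Gamma$ of $E$, the tangent space $(D+T)/T$ of the image of $X$ is constant. Hence $S(E)$ is constant along $\Gamma$, and $dh$ maps $\Gamma$ onto an open subset of $y+S(E)$.

For small $\sigma$, take $x+\tau\in\Gamma$ near $x$ with $dh(x+\tau)=y+\sigma\eta$. Extend $\tau$ to a local section of $T$ such that $x'+\tau(x')$ lies on the leaf through $x'$. As $y\in T^\perp$, the function $h$ is constant on leaves. Differentiating $h(x'+\tau(x'))=h(x')$ in the direction $u$ gives
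$$
\sigma\eta(u)+\II_{y+\sigma\eta}(Nu,\tau)=0 .
$$
By \eqref{S}, $\eta(u)=-\II_y(Nu,v)$. So $(1+\sigma P)\tau=\sigma v$ in $\bar T$. This proves \eqref{tau} for small $\sigma$, and hence in general, since it is a rational identity.

If $y|_D=0$, then $y\in S(E)$, so we can take $\eta=y$. Then $\tau(\sigma)=\sigma v/(1+\sigma)$ stays bounded as $\sigma\to\infty$, while the right side of \eqref{tau} does not. This is impossible for a polynomial $h$. So $y|_D\neq0$, and therefore $D\ne E$.
\end{proof}

The next fact is classical, see \cite{GH}.

\begin{lemma}\label{segre}
If $k\ge2$, then the values of $\II$ span a space of dimension at least $2$.
\end{lemma}

\begin{proof}
Suppose not, and let $\gamma$ be a local parametrization of $\PP W$ by vectors. Then $\partial_i\partial_j\gamma\equiv Q_{ij}\nu\pmod T$ for some vector $\nu$ and a nondegenerate matrix $Q$. Modulo $T+\C\nu$, the symmetry of third derivatives gives $Q_{ij}\partial_l\nu\equiv Q_{lj}\partial_i\nu$. As $\rk Q\ge2$, we get $\partial_l\nu\equiv0$. So $T+\C\nu$ is constant and contains $W$. But its dimension is $k+2<n$.
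\end{proof}

\subsection{Distributions with affine leaves}

A \emph{distribution} is a rational map $F$ from $V$ to a Grassmannian of subspaces of $V$. We call $F$ \emph{linear} if it is constant along itself. Its leaves are then the affine spaces $x+F(x)$. For $e\in F(x)$, extend $e$ to a local section of $F$, and define
$$
A_e:V/F\to V/F,\qquad A_eu=\partial_ue .
$$
This is independent of the extension and linear in $e$. The distribution $F$ is constant in exactly those directions which are killed by all $A_e$.

The map $x'\mapsto x'+e(x')$ preserves each leaf, and its derivative induces $1+A_e$ on $V/F$. The chain rule gives the following three facts.
\begin{enumerate}[\upshape(A)]
\item Let $f$ be a rational map which is constant on the leaves and regular at $x+e$. Then $df_{x+e}\circ(1+A_e)=df_x$ on $V/F$.
\item If $h$ is constant on the leaves, then $yA_e^j=0$ for all large $j$. Indeed, $dh_{x+\sigma e}=\sum_j(-\sigma)^jyA_e^j$ by (A), and this is a polynomial in $\sigma$.
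\item Let $F'\subseteq F$ be constant on the leaves of $F$, with $A_{e'}$ nilpotent for $e'\in F'$. Then $\det(1+A_{e+e'})=\det(1+A_e)$ for $e\in F$ and $e'\in F'$. Indeed, $1+A_{e+e'}(x)=(1+A_{e'}(x+e))(1+A_e(x))$ for general $e$.
\end{enumerate}
We will often use that a linear space of nilpotent $2\times2$ matrices has dimension at most one.

\begin{lemma}\label{pencil}
There is no linear distribution $U\ne V$ which contains $w$ and whose image in the Grassmannian has dimension at most one.
\end{lemma}

\begin{proof}
Such a $U$ is not constant, because $W$ spans $V$. By L\"uroth's theorem, the function field of its image is $\C(a/b)$ for coprime polynomials $a,b$. For general $\lambda$, the polynomial $f_\lambda=a-\lambda b$ is reduced, and $U$ has a constant value $U_\lambda$ on its zero set. This zero set is invariant under translation by $U_\lambda$. So for $u\in U_\lambda$, the derivative $\partial_uf_\lambda$ is divisible by $f_\lambda$, and hence zero.

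If $\lambda\neq\mu$, $u\in U_\lambda$ and $u'\in U_\mu$, then $\partial_u\partial_{u'}$ kills $f_\lambda$ and $f_\mu$. So it kills $a$ and $b$. The spaces $U_\lambda$, with $\lambda$ in any cofinite set, cover a dense subset of $W$ and therefore span $V$. Thus $a$ and $b$ have degree at most one.

From $\partial_w(a/b)=0$ we get $a\mid\partial_wa$ and $b\mid\partial_wb$. Restricting to the lines $x+\C w(x)$ shows that $\partial_wa=\partial_wb=0$. So the linear parts of $a$ and $b$ vanish on $W$, and $a,b$ are constant. Contradiction.
\end{proof}

\begin{lemma}\label{plane}
Suppose that $k\ge2$ and $\dim E=2$. Write $E=\C w+\C v$ and $\eta=Sv$, so that $\eta^\perp=D+T$.
\begin{enumerate}[\upshape(i)]
\item $\bar T$ has a basis $v_1=v,v_2,\dots,v_k$ with $Nv_{i+1}=v_i$. The value $\II_y(v_i,v_j)$ is zero if $i+j\le k$, and is a fixed $\kappa\ne0$ if $i+j=k+1$.
\item $\II_\eta(v,\cdot)=0$, and $E$ is linear.
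\item $A_e$ is nilpotent on $V/E$ for all $e\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $N|_{\bar T}$ is nilpotent and self-adjoint, with kernel $\C v$. So it is a single Jordan block, and the claims follow.

(ii) In lemma \ref{leaf}, $\tau'(\sigma)=(1+\sigma P)^{-2}v$ spans $E/\C w$ at $x+\tau(\sigma)$. By (i) at that point, it is isotropic for $\II_{y+\sigma\eta}$. This says that
$$
\II_y\big(v,(1+\sigma P)^{-3}v\big)=0 .
$$
So $\II_y(v,P^jv)=0$ for all $j$, and the vectors $P^jv$ span a totally isotropic subspace. As $k\le3$, we get $Pv=cv$ for a scalar $c$, and $\tau(\sigma)=\sigma v/(1+c\sigma)$. By \eqref{tau}, this is unbounded as $\sigma\to\infty$, so $c=0$. Thus $\II_\eta(v,\cdot)=0$, the leaves of $E$ are affine planes, and
\begin{equation}\label{aff}
dh(x+\sigma v+tw)=y+\sigma\eta .
\end{equation}

(iii) The operator $A_w$ is induced by $N$, so it is nilpotent. By (C), $\det(1+\sigma A_v+tA_w)$ does not depend on $t$. It suffices to show that it has no zero. Suppose that it vanishes for some $\sigma$, and choose a polynomial kernel vector
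$$
u(t)=u_0t^j+u_1t^{j-1}+\cdots,\qquad 0\ne u_0\in V/E,
$$
where $u_1=0$ if $j=0$.

By \eqref{aff}, the Hessian at $x+\sigma v+tw$ maps $E$ onto $\C\eta$. Differentiating \eqref{aff} with respect to $x$ in the direction $u(t)$ therefore gives
$$
\partial_{u(t)}(y+\sigma\eta)\in\C\eta\subseteq T^\perp .
$$
By \eqref{II}, $Nu(t)$ lies in the kernel of $\II_{y+\sigma\eta}$ for all $t$. Hence so does $Nu_0$.

The top coefficient of the kernel equation is $A_wu_0=0$, that is, $Nu_0\in\C v$. But $\II_{y+\sigma\eta}(v,\cdot)=\II_y(v,\cdot)\ne0$. So $Nu_0=0$, that is, $u_0\in D$. The next coefficient gives $u_0=-\sigma A_vu_0-A_wu_1$, which lies in $T/E$ by \eqref{II}. So $u_0\in D\cap T=E$. Contradiction.
\end{proof}

\section{Gradient cones in dimension at most six}\label{six}

If $k=1$, then $U=\C w$ contradicts lemma \ref{pencil}. By lemma \ref{leaf}, three cases remain for $(k,\dim E)$, namely $(2,2)$, $(2,3)$ and $(3,2)$. In the last two, $n=6$.

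\begin{proof}[Proof of the case $(2,2)$ of theorem \ref{core}]
We use the notation of lemma \ref{plane}. Here $\eta^\perp=D\oplus\C v_2$, and $A_w$ kills $\eta^\perp/E$. By \eqref{II} and $\II_\eta(v,\cdot)=0$, the image of $A_v$ lies in $\eta^\perp/E$, and $A_v$ maps $D/E$ into $T/E=\C v_2$. Write
$$
A_vu=\beta(u)v_2\quad(u\in D/E),\qquad A_vv_2=\alpha v_2+u_0\quad(u_0\in D/E).
$$
Then $u_0\equiv\II(v,v)\pmod T$. Since $A_v$ is nilpotent, $\alpha=0$ and $\beta(u_0)=0$. Let $X$ be the fibre of $[w]$ through $x$.

Suppose first that $\beta=0$. Then $E$ is constant on $X$. We have $\II_y(v,v)=0$ along $X$, where $y$ runs through an open subset of $T^\perp$, because $S(D)=T^\perp$. So $\II(v,v)=0$ and $u_0=0$. Now $E$ is constant along the hyperplanes $\eta^\perp$, which contradicts lemma \ref{pencil}.

Suppose next that $\beta\ne0$. Then the direction of $v$ in the plane $\bar T$ varies along $X$. So $\II(v,v)\ne0$ at a general point, and $u_0\ne0$. As $\dim D/E=n-4\le2$, we get $n=6$ and $\ker\beta=\C u_0$. Since $y(u_0)=\II_y(v,v)=0$ and $y|_D\ne0$, we have
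$$
F:=D\cap y^\perp=E+\C u_0 .
$$
This is the tangent distribution of the fibres of $([w],h)$, and $E$ is constant along it.

We show that $F$ is linear. Take local coordinates $p=(p_1,p_2)$ on $\PP W$, and normalize
$$
w=\gamma(p),\qquad v=\sum v^i(p,h)\,\partial_i\gamma .
$$
Then $\partial_{v_2}p_i=v^i$ and $\partial_{v_2}h=0$. So $\partial_{v_2}v$, which represents $u_0$, is a function of $(p,h)$. Hence so is $F$, and $F$ is linear.

From now on, the operators $A_e$ refer to $F$. Take $u_1\in D$ with $\beta(u_1)=1$. Then $y(u_1)\ne0$ and $A_vu_1=v_2$. Differentiating $u_0\equiv\II(v,v)$ along $X$ gives
$$
A_{u_0}u_1\equiv2\,\II(v,v_2)\pmod{T+F}.
$$
This vector is killed by $\eta$ but not by $y$. As $u_1,v_2$ is a basis of $\eta^\perp/F$, we get $A_{u_0}u_1=cu_1+c'v_2$ with $c\ne0$. For $e=u_0-c'v$, it follows that $yA_e^ju_1=c^jy(u_1)\ne0$ for all $j$. This contradicts (B).
\end{proof}

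\begin{proof}[Proof of the case $(2,3)$ of theorem \ref{core}]
Here $T\subset D$ and $\dim D/T=1$. So $T$ is linear, and $h$ is constant on its leaves. For $e\in T$, define the endomorphism $M_e=N\,\II(\cdot,e)$ of $\bar T$. On $V/T$ we have $A_e^{j+1}=\II(M_e^jN\,\cdot,e)$. So (B) gives
\begin{equation}\label{M}
\II_y(M_e^j\,\cdot,e)=0\qquad\text{for large }j .
\end{equation}
In particular, every $M_e$ is singular. They are not all zero, by lemma \ref{segre}.

A linear space of singular $2\times2$ matrices has a common kernel or has all images in one line. Since $M_e\xi=M_\xi e$, the first alternative implies the second here. So
$$
M_e\xi=B(e,\xi)\,m
$$
for a nonzero $m\in\bar T$ and a nonzero symmetric form $B$. Now \eqref{M} reads $B(e,\cdot)\,B(e,m)^{j-1}\II_y(m,e)=0$ for all $e$. Hence $B(\cdot,m)=0$. It follows that every $M_e$ is nilpotent and that $\II(m,\bar T)\subseteq D/T$. Equality holds because $\II_y$ is nondegenerate.

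The values of $\II$ span the plane $N^{-1}(\C m)/T$. So the forms $\II_\zeta$ make up a pencil, which depends only on $[w]$. It contains $B$, and it has only finitely many singular members. Thus $\C m=\ker B$ is locally a function of $[w]$, and then so is $D$. Therefore $D$ is linear.

From now on, the operators $A_e$ refer to $D$. For $e\in T$, the operator $A_e$ corresponds to $M_e$ under $N:V/D\to\bar T$. We claim that $A_e$ is nilpotent for all $e\in D$.

Suppose not. Then on each leaf we can choose a point $x+e$ with $\det(1+A_e)=0$. Locally we can choose it as a holomorphic function $x_*(p)$ of $p\in\PP W$. By (C), the determinant vanishes on all of $x_*(p)+T(p)$. Since $d[w]_x$ is injective on $V/D$, (A) shows that all these points lie in the indeterminacy locus of $[w]$. That locus has dimension at most $4$.

On the other hand, $\II(\cdot,\tau)$ is injective for general $\tau\in T$, because $\II(m,\tau)$ spans $D/T$ and $M_\tau\ne0$. Modulo $T$, the derivative of $x_*(p)+\tau$ with respect to $p$ is $dx_*+\II(\cdot,\tau)$, which is injective for large general $\tau$. So the spaces $x_*(p)+T(p)$ sweep out a set of dimension $5$. This contradiction proves the claim.

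The nilpotent $2\times2$ matrices $A_e$ have a common kernel. So $D$ varies in at most one parameter, which contradicts lemma \ref{pencil}.
\end{proof}

\begin{proof}[Proof of the case $(3,2)$ of theorem \ref{core}]
We use the notation of lemma \ref{plane}. Write $D=E\oplus\C u$ with $y(u)=1$, and choose $v_4\in V$ with $Nv_4=v_3$. The space $T^\perp$ is spanned by $y$ and $\eta$. By lemma \ref{plane},
$$
\II(v,v)=\II(v,v_2)=0,\qquad\II(v,v_3)=\kappa u .
$$

By lemma \ref{segre}, $\II_y$ and $\II_\eta$ span a pencil of conics in $\PP\bar T$. It depends only on $[w]$, and it has finitely many base points because $\II_y$ is irreducible. One of them is $v$. So $E$ is constant along $D$, that is, $A_vu=A_wu=0$.

By \eqref{II}, $A_v$ and $A_w$ preserve the plane $T/E$. They span a space of nilpotent operators on it, so $A_v$ is a multiple of $A_w$ there. After subtracting a multiple of $w$ from $v$, we have on $V/E$
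\begin{equation}\label{tab}
\begin{aligned}
A_wv_2&=0,& A_wv_3&=v_2,& A_wv_4&=v_3,\\
A_vv_2&=0,& A_vv_3&=0,& A_vv_4&\equiv\kappa u\pmod T .
\end{aligned}
\end{equation}
So $E$ is constant exactly along $D'=D+\C v_2$. It varies in a surface $\Sigma$ of the Grassmannian, whose tangent space $V/D'$ has basis $v_3,v_4$.

The derivative of this family of planes is a map $(V/D')\otimes E\to V/E$. By \eqref{tab}, its image is $\eta^\perp/E$ and its kernel is spanned by $v_3\otimes v$. Hence $v_3$ determines a line field on $\Sigma$. Choose local coordinates $(p,q)$ on $\Sigma$ with $\partial_p$ in this line field. Then
$$
F:=E+\C v_2=E+\partial_pE,\qquad U:=\eta^\perp=F+\partial_qE
$$
are functions of $(p,q)$. Since $F\subseteq D'\cap T$, the distribution $F$ is linear and $h$ is constant on its leaves.

From now on, the operators $A_e$ refer to $F$. They kill $u$, so they induce operators $\bar A_e$ on $V/D'$. By \eqref{tab}, $J:=\bar A_w$ maps $v_4\mapsto v_3\mapsto0$, and $\bar A_v=cJ$ for a scalar $c$. For $e=v_2+\sigma v+(t-c\sigma)w$, we have $\bar A_e=\bar A_{v_2}+tJ$. The covector $yA_e=\II_y(N\,\cdot,e)$ takes the values
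$$
\kappa\quad\text{and}\quad\II_y(v_3,v_2)+\sigma\kappa
$$
on $v_3$ and $v_4$. As $\sigma$ varies, these covectors span $(V/D')^*$. So (B) shows that $\bar A_{v_2}+tJ$ is nilpotent for every $t$. Hence $\bar A_{v_2}$ is a multiple of $J$.

Consequently, all $A_e$ have their image in $(D'+\C v_3)/F=U/F$. In other words, $\partial_pF\subseteq U$ and $\partial_qF\subseteq U$. For a section $e(p,q)$ of $E$, we get $\partial_p\partial_qe=\partial_q(\partial_pe)\in U$. Therefore $\partial_pU\subseteq U$. So the hyperplane $U$ is constant along $D'+\C v_3=U$, which contradicts lemma \ref{pencil}.
\end{proof}

\section{Hessians with small rank over fields}

We split the variables as $x=(u,z)$, where $u=(x_1,\dots,x_s)$.

\begin{definition}
We say that $h\in K[x]$ has \emph{type $(s,d,c)$} if, after a linear change of variables,
$$
h=g(u,\;p_1\cdot z,\dots,p_d\cdot z)+b\cdot z .
$$
Here $g$ is a polynomial over $K$, and $b,p_1,\dots,p_d\in K[u]^{n-s}$. We require that the affine space $\Lambda=b+\sum_iK(u)p_i$ has dimension $d$, and that it is defined over a subfield of $K(u)$ of transcendence degree at most $c$ over $K$. If $b=0$, then $h$ has \emph{type $[s,d,c]$}. The \emph{weight} of these types is $s+d+c$.

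Let $u=(x_1)$ and $\ell=p(x_1)\cdot z$. The types $(*)$ and $[*]$, of weight $4$ and $5$, are given up to a linear change of variables by
$$
h=g(x_1,\ell)+b(x_1,\ell)\cdot z\qquad\text{and}\qquad h=g\big(x_1,\ell,\;b(x_1,\ell)\cdot z\big),
$$
where $g$ and the components of $p$ and $b$ are arbitrary polynomials over $K$.
\end{definition}

The condition on $\Lambda$ is empty if $c=s$. We will need the following types.
\begin{center}
\begin{tabular}{c|l|l}
weight & first list & second list\\ \hline
0 & $(0,0,0)$ & $[0,0,0]$\\
1 & $(1,0,0)$ & $[1,0,0]$\\
2 & $(2,0,0)$, $(1,0,1)$ & $[2,0,0]$\\
3 & $(3,0,0)$, $(2,0,1)$, $(1,1,1)$ & $[3,0,0]$, $[1,1,1]$\\
4 & $(4,0,0)$, $(3,0,1)$, $(2,0,2)$, & $[4,0,0]$, $[2,1,1]$, $[1,2,1]$\\
  & $(2,1,1)$, $(1,2,1)$, $(*)$ & \\
5 & & $[5,0,0]$, $[3,1,1]$, $[2,1,2]$,\\
  & & $[2,2,1]$, $[1,3,1]$, $[*]$
\end{tabular}
\end{center}

\begin{theorem}\label{class}
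Let $h\in K[x]$.
\begin{enumerate}[\upshape(i)]
\item Let $j\le4$. Then $\rk\hess h\le j$ if and only if $h$ has a type of weight at most $j$ in the first list.
\item Let $j\le5$. Then $\hat r(h)\le j$ if and only if $h$ has a type of weight at most $j$ in the second list.
\end{enumerate}
\end{theorem}

If $Z(h)$ has an apex $a\in K^n$, then $r(h)=\hat r(h-a\cdot x)$. So (ii) covers these polynomials up to rank $5$. The proof needs three lemmas. The first plays the role of \cite[Th.~4.9]{dB}.

\begin{lemma}\label{desc}
Let $Y$ be a geometrically irreducible variety over $K$ without an apex at infinity. Let $L\supseteq K$ be a field, and let $h$ be a polynomial over $L$ with $Z(h)\subseteq Y_L$.
\begin{enumerate}[\upshape(i)]
\item If $1\le\dim Y\le4$, then $r(h)<\dim Y$.
\item If $Y$ is a cone and $1\le\dim Y\le5$, then $\hat r(h)<\dim Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise $Y_L$ equals $Z(h)$ or $\hat Z(h)$ respectively. By theorem \ref{apex} or corollary \ref{hat}, $Y_L$ has an apex at infinity. Then so has $Y$.
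\end{proof}

\begin{lemma}\label{int}
Let $A\supseteq K$ be a noetherian factorial domain with fraction field $L$, and let $h\in A[z]$. Suppose that $Z(h)$ is contained in an affine subspace $\Lambda$ of dimension $d$ over $L$. Suppose also that $d\le1$, or that $A$ is a polynomial ring in at most one variable over a principal ideal domain. Then
$$
h=g(p_1\cdot z,\dots,p_d\cdot z)+b\cdot z
$$
with $g$, $p_i$ and $b$ over $A$ and $\Lambda=b+\sum_iLp_i$. If $0\in\Lambda$, we can take $b=0$.
\end{lemma}

\begin{proof}
Take $b=0$ if $0\in\Lambda$, and $b=\nabla h(0)$ otherwise. Let $M$ be the module of vectors over $A$ in $\Lambda-b$.

If $d\le1$, then $M$ is free because $A$ is factorial. In the other case, $M$ is the kernel of a map of free modules over a ring of global dimension at most $2$, so it is projective. Finitely generated projective modules over such an $A$ are free by Seshadri's theorem \cite{Se}.

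Let $p_1,\dots,p_d$ be a basis of $M$. Then $h$ has the stated form with $g$ over $L$. For each prime element $\pi$ of $A$, the module $M$ becomes a direct summand over the discrete valuation ring $A_{(\pi)}$. So the $p_i\cdot z$ are part of a coordinate system over $A_{(\pi)}$, and $g$ has coefficients in $A_{(\pi)}$. The intersection of these rings is $A$.
\end{proof}

\begin{lemma}\label{pid}
Let $R\supseteq K$ be a principal ideal domain with fraction field $L$. Suppose that $h\in R[x]$ has type $(s,d,c)$ or $[s,d,c]$ over $L$, with $s\le1$ or $d\le1$. Then the change of variables can be taken in $\operatorname{GL}_n(R)$, and $g$, $p_i$ and $b$ can be taken over $R$.
\end{lemma}

\begin{proof}
The linear forms over $R$ in the $L$-span of $u$ form a direct summand. Choose a basis of it and extend it to coordinates over $R$. This changes $\nabla_zh$, and hence $\Lambda$, by a linear map over $L$. Now apply lemma \ref{int} with $A=R[u]$.
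\end{proof}

\begin{proof}[Proof of theorem \ref{class}]
For the types $(s,d,c)$, we have $\nabla_zh\in\Lambda$. So $\trdeg_KK(\nabla_zh)\le d+c$, and $r\le s+d+c$. For the types $[s,d,c]$, the same holds with $t\nabla_zh$ and $\hat r$. For $(*)$, the vector $\nabla_zh$ has the form $b+\lambda p$ and depends only on $x_1,\ell,\lambda$. For $[*]$, the vector $t\nabla_zh$ has the form $\lambda p+\mu b$ and depends only on $x_1,\ell,\lambda,\mu$. This proves the `if' parts.

For the converse, we find a type of weight $r$, respectively $\hat r$. We use induction on this number, for all fields at once. Weight $0$ is clear.

(i) By theorem \ref{apex}, $s=s(h)\ge1$. Choose coordinates with $Z(h)=\A^s\times Y$. Then $Y$ is the closure of the image of $\nabla_zh$, and it has no apex at infinity. Put $\rho=\dim Y=r-s$. If $\rho=0$, then $h$ has type $(r,0,0)$.

Let $\rho\ge1$, and view $h$ as a polynomial $h_L$ in $z$ over $L=K(u)$. By lemma \ref{desc},
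$$
d:=r(h_L)\le\rho-1\le2 .
$$
By induction, $h_L$ has type $(d,0,0)$ or $(1,0,1)$. The second possibility requires $s=1$ and $r=4$. Lemma \ref{pid} with $R=K[x_1]$ then shows that $h$ has type $(*)$.

In the first case, $\Lambda=Z(h_L)$ is an affine space of dimension $d$. Let $c$ be the transcendence degree of its smallest field of definition over $K$. Then $\Lambda$ is the generic member of a $c$-dimensional family of affine spaces whose union is dense in $Y$. So $1\le\rho-d\le c\le s$. We claim that $c=\rho-d$.

This is clear if $s=1$ or $d=0$. Otherwise $\rho\le2$, so $d=\rho-1$. If $c\ge2$, then infinitely many members of the family pass through a general point of $Y$. Their union is dense in $Y$ and lies in the tangent space at that point. So $Y$ is an affine space of positive dimension, which is impossible. This proves the claim.

Since $d\le1$ or $s\le2$, lemma \ref{int} applies with $A=K[u]$. It gives type $(s,d,c)$, of weight $r$. The triples with $1\le c\le s$ and weight at most $4$ are exactly those in the first list with $c\neq0$.

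(ii) We argue in the same way, with $\hat Z(h)=\A^s\times Y$ and $s\ge1$ by corollary \ref{hat}. If $\rho=\dim Y=0$, then $h\in K[u]$. Otherwise
$$
1\le d:=\hat r(h_L)\le\rho-1\le3,
$$
and $h_L$ has type $[d,0,0]$ or $[1,1,1]$. The second possibility requires $s=1$ and $\hat r=5$, and gives type $[*]$ by lemma \ref{pid}.

In the first case, $\Lambda=\hat Z(h_L)$ is a linear space. Again $c=\rho-d$. This is clear if $s=1$. If $d=1$, then $\Lambda$ is the generic line of the cone $Y$, so $c=\rho-1$. Otherwise $\rho\le3$, so $d=\rho-1$ and the tangent space argument applies. Lemma \ref{int} gives type $[s,d,c]$ with $d\ge1$ and $1\le c\le s$, which is in the second list.
\end{proof}

\section{Hessians with small rank over integral domains}

\begin{theorem}[Main theorem]\label{main}
Let $R$ be an integral domain which contains $K$, and suppose that $K$ is algebraically closed in the fraction field $L$ of $R$. Let $h\in R[x]$ and $H=\nabla h$. Let $Y$ be the variety over $K$ defined by the polynomials $f$ over $K$ with $f(H)=0$. Suppose that
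$$
\rho:=\trdeg_KK(H)=\dim Y\ge1
$$
and that $Y$ has no apex at infinity.
\begin{enumerate}[\upshape(i)]
\item If $\rho\le4$, then $\rk\hess h\le\rho-1$. Over $L$, the polynomial $h$ has a type of weight at most $\rho-1$ in the first list.
\item If $\rho\le5$ and $Y$ has an apex $a\in K^n$, then $\hat r(h-a\cdot x)\le\rho-1$. Over $L$, the polynomial $h-a\cdot x$ has a type of weight at most $\rho-1$ in the second list.
\item If $R$ is a principal ideal domain, then the change of variables and all polynomials in these types can be taken over $R$.
\item Statement {\upshape(i)} is false for $\rho=5$, and statement {\upshape(ii)} is false for $\rho=6$, already for $R=K$.
\end{enumerate}
\end{theorem}

In the language of \cite{dB}, the hypothesis on $Y$ says that $H$ has no projective image apex in $K^n$ over $K$. For $\rho\le2$ in (i) and $\rho\le3$ in (ii), only the types $(s,0,0)$ and $[s,0,0]$ occur. These are the shapes found in \cite[Th.~7.2]{dB}.

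\begin{corollary}[Main corollary]\label{cor}
Let $h\in K[x]$ have arbitrary Hessian rank $r$, and let $s=s(h)<r$. Choose coordinates $(u,z)$ with $Z(h)=\A^s\times Y$, and view $h$ as a polynomial in $z$ over $K(u)$.
\begin{enumerate}[\upshape(i)]
\item If $r-s\le4$, then $h$ has a type of weight less than $r-s$ in the first list.
\item If $r-s\le5$ and $Z(h)$ has an apex $a\in K^n$, then $h-a\cdot x$ has a type of weight less than $r-s$ in the second list.
\end{enumerate}
This applies in particular if $s\ge1$ and $r=5$, and if $s\ge1$, $r=6$ and $Z(h)$ has an apex in $K^n$.
\end{corollary}

\begin{proof}
Apply theorem \ref{main} with $R=K[u]$ and $\rho=r-s$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The field $K$ is algebraically closed in $L(x)$, so $Y$ is geometrically irreducible. Furthermore, $Z(h)\subseteq Y_L$. The inequalities in (i) and (ii) follow from lemma \ref{desc}, applied to $h$ and $h-a\cdot x$ respectively. The types follow from theorem \ref{class} over $L$. All types which occur have $s\le1$ or $d\le1$, so (iii) follows from lemma \ref{pid}.

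For (iv), take $R=K$ and the first two polynomials of example \ref{sharp} below. They have rank $\rho$, so they cannot have a type of smaller weight.
\end{proof}

\begin{example}\label{sharp}
Let $h$ and $a$ be as in \eqref{ex}. Put $\ell=x_1+2ax_2+a^2x_3$ and $b=x_6+2x_5(x_2+ax_3)$. Then
$$
\nabla h=\big(x_5+bx_3,\;\;2ax_5-2bx_2,\;\;a^2x_5+bx_1,\;\;b,\;\;\ell,\;\;a\big).
$$
So $\nabla h$ is a zero of the irreducible polynomial
$$
G=y_6^2y_1-y_6y_2+y_3-y_4y_5 .
$$
We can use $a$ and $b$ as coordinates instead of $x_4$ and $x_6$. For $x_5=0$ and fixed $a$ and $b\ne0$, the first three components of $\nabla h$ take all values. So $r(h)=5$ and $Z(h)=\{G=0\}$. The six partial derivatives of $G$ are linearly independent over $K$ and have smaller degree than $G$. Hence $s(h)=0$.

The closure of the gradient image of $(h+x_7)^2$ is the cone defined by
$$
\hat G=y_6^2y_1-y_6y_7y_2+y_7^2y_3-y_7y_4y_5 .
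$$
The seven partial derivatives of $\hat G$ are again independent. So here $r=6$ and $s=0$.

Finally, consider the form $x_8^6\,h(x_1/x_8,\dots,x_6/x_8)+x_7x_8^5$. The variable $x_7$ occurs only in its last partial derivative. So the closure of its gradient image is $\{\hat G=0\}\times\A^1$, with $r=7$ and $s=1$. This completes the proof of theorem \ref{apex}.
\end{example}

The last example shows that (iii) of theorem \ref{main} does not extend to polynomial rings.

\begin{example}\label{nonfree}
Let $R=K[u_1,u_2,u_3]$, and let $X$ be a $3\times3$ matrix of variables. Put $\ell=u\times Xu$ and $h=\ell\cdot\ell$. The gradient with respect to $X$ is the matrix $2(\ell\times u)u^{\rm t}$. So $Y$ is the cone of traceless matrices of rank at most one. It has dimension $4$ and is singular only at $0$, so it has no apex at infinity. Over $L$, the polynomial $h$ has type $[2,0,0]$.

Suppose that $h=g(p\cdot X,q\cdot X)$ with $g$, $p$ and $q$ over $R$. Then $p$ and $q$ have the form $vu^{\rm t}$ with $v\in R^3$ and $v\cdot u=0$. So they vanish to order at least $2$ at $u=0$. Comparing terms of degree $4$ in $u$ and degree $2$ in $X$ writes $h$ as a binary quadratic form over $K$ in two linear forms in $X$. Hence $h$ factors over $\bar K(u)$. This is impossible, because the standard quadratic form on $u^\perp$ has the non-square discriminant $u\cdot u$.
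\end{example}

\begin{thebibliography}{99}
\bibitem{dB} M.~de Bondt, Polynomial Hessians with small rank, arXiv:1609.03904.
\bibitem{dBq} M.~de Bondt, Quasi-translations and singular Hessians, arXiv:1501.05168.
\bibitem{BE} M.~de Bondt and A.~van den Essen, Singular Hessians, \emph{J. Algebra} 282 (2004), 195--204.
\bibitem{GRS} R.~Gondim, F.~Russo and G.~Staglian\`o, Hypersurfaces with vanishing hessian via Dual Cayley Trick, \emph{J. Pure Appl. Algebra} 224 (2020), 1215--1240.
\bibitem{GN} P.~Gordan and M.~Noether, Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet, \emph{Math. Ann.} 10 (1876), 547--568.
\bibitem{GH} P.~Griffiths and J.~Harris, Algebraic geometry and local differential geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 355--452.
\bibitem{Jo} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.
\bibitem{Pi} J.~Piontkowski, Affinely smooth developable varieties of low Gauss rank, preprint, 2002.
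\bibitem{Se} C.~S.~Seshadri, Triviality of vector bundles over the affine space $K^2$, \emph{Proc. Nat. Acad. Sci. U.S.A.} 44 (1958), 456--458.
\bibitem{WZ} H.~Wu and F.~Zheng, On complete developable submanifolds in complex Euclidean spaces, \emph{Comm. Anal. Geom.} 10 (2002), 611--646.
\end{thebibliography}

\end{document}
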